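\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Progressive motion and phase locking of ac-driven solitons\\ below the modulation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sinusoidal drive keeps a topological soliton in stable progressive motion in a weakly lossy ring without any spatial modulation. The result holds for the full sine-Gordon equation of an annular Josephson junction, for all times, and for every ring length outside a discrete set. The soliton is propelled by the recoil of a resonantly excited plasma wave. The threshold amplitude is found in closed form and scales as $\alpha^{3/2}$ with the loss constant $\alpha$. The motion persists in a weak dc magnetic field, whereas the threshold of the known mechanism, which needs this field, diverges as the field is switched off. The moving fluxon can be locked to an additional low-frequency signal. For small enough $\alpha$, this gives zero-crossing constant-voltage steps at an arbitrarily small fraction of the known threshold.
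\end{abstract}
\maketitle

A soliton in a lossy medium comes to rest unless energy is supplied to it. A constant force does this in an obvious way. It is less clear when an oscillating force with zero mean can do the same, since such a force selects no direction. The question has a direct experimental meaning for a fluxon trapped in an annular Josephson junction. Its mean velocity is proportional to the dc voltage, so that ac-driven motion appears as a branch of the $I(V)$ curve that crosses the axis $I=0$ at $V\neq0$.

The established mechanism relies on a periodic modulation of the medium \cite{FMP}. In a ring of radius $R$, the modulation is created by a dc magnetic field $h$, and the fluxon locks to a signal of frequency $\omega_1$ at the velocity $u=R\omega_1$. Ustinov and Malomed \cite{UM} observed the corresponding zero-crossing steps. From the energy balance for a point-like fluxon, they found that the amplitude of the signal must exceed
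\begin{equation}
\Gamma_{\rm thr}=\frac{32\,\alpha R^2\omega_1^3}{\pi^2h\,[1-(R\omega_1)^2]^{3/2}}, \label{old}
\end{equation}
where $\alpha$ is the loss constant. This threshold diverges as $h\to0$, and no zero crossing was seen without the field. Collective-coordinate theory also predicts no drift of a damped kink under a sinusoidal drive in a uniform medium \cite{QS}. A biharmonic drive does produce drift, but the direction is then imposed by the waveform \cite{ratchet}.

The closest earlier work is that of Goldobin, Malomed, and Ustinov \cite{GMU}. They discovered in simulations that a fluxon may drift in a {\em uniform} ring, and attributed this to plasma waves that return to it after a round trip. Their approximate analysis assumes that the waves are strongly attenuated on the way. It gives an instability threshold for the resting fluxon which, at fixed frequency and length, stays finite as $\alpha\to0$. It does not yield a stable moving state or its velocity.

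The aim of this paper is to establish the ac-driven motion for the field equation itself, and to bring it below the threshold (\ref{old}). We first reduce the equation, with an error bound valid for all times, to amplitude equations with exact coefficients. We then show that the uniform ring supports stable drift above a threshold $\Gamma_c\propto\alpha^{3/2}$, Eq.~(\ref{thr}). Finally, we show that the drifting fluxon produces zero-crossing steps at signal amplitudes far smaller than (\ref{old}).

In the standard units, the junction obeys \cite{UM,GLS}
\begin{equation}
\phi_{tt}-\phi_{xx}+\sin\phi+h\sin\frac xR=-\alpha\phi_t-\gamma-\Gamma\sin\omega t, \label{sG}
\end{equation}
with $\phi(x+L)=\phi(x)+2\pi$ and $L=2\pi R$. The bias may include a weak signal, $\gamma=\gamma_{\rm dc}+\Gamma_1\sin\omega_1t$, which will be needed only for locking. Integrals without limits are taken over the ring, and $\langle\cdot\rangle$ is the spatial mean. The dc voltage is the time average of $\langle\phi_t\rangle$, which is $-u/R$ for a fluxon with mean velocity $u$. The momentum ${\cal P}=-\int\phi_t\phi_x$ satisfies
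\begin{equation}
\frac{d{\cal P}}{dt}=-\alpha{\cal P}+2\pi(\gamma+\Gamma\sin\omega t)+h\int\phi_x\sin\frac xR. \label{mom}
\end{equation}
At $h=\gamma=0$ the mean momentum vanishes. A moving fluxon must therefore be accompanied by radiation with the opposite momentum.

The unperturbed fluxon is $\Phi(y)=\pi+2\,{\rm am}(y/k,k)$, where $2kK(k)=L$. We write $p=\Phi'$, $s=\sin\Phi$, $c=\cos\Phi$, and $E=2/k^2-1$, so that $p'=s$ and $p^2=2(E-c)$. Its mass is $M=\int p^2$. Small oscillations are governed by the one-gap Lam\'e operator ${\cal L}=-\partial_y^2+c$ \cite{WW}. On the ring, it has the simple eigenvalue $0$, with eigenfunction $p$, and double eigenvalues $\Omega_1^2<\Omega_2^2<\dots$, all above $(E+1)/2$. We select one frequency, $\Omega=\Omega_n$. Its eigenfunctions are Hermite's solution $\chi$ and the conjugate $\bar\chi$, where
\begin{equation}
\chi=\sqrt\rho\,\exp\Big(4i\Omega^2\kappa\int_0^y\frac{dy'}{\rho}\Big),\quad \rho=4\Omega^2-p^2,\quad
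\kappa=\frac{\sqrt{(2\Omega^2-E)^2-1}}{2\Omega}. \label{chi}
\end{equation}
The value of $\Omega$ is fixed by $4\Omega^2\kappa\int\rho^{-1}=2\pi n$. We also define $N=2\Omega L\langle\rho\rangle$ and the mean wave number $q=4\Omega^2\kappa/\langle\rho\rangle$.

Our only assumption on the ring is the absence of low-order resonances:
\begin{equation}
\Omega_j\neq2\Omega,\,3\Omega,\,4\Omega;\qquad \Omega_j+\Omega_l\neq\Omega,\,2\Omega\quad(j,l\neq n). \label{NR}
\end{equation}
It fails only for a discrete set of $R$. Indeed, the $\Omega_j$ are analytic in $R$, and $|\Omega_j^2-j^2/R^2|\le1$, so that finitely many conditions matter in any compact range of $R$. It remains to see that no resonance holds identically. The limit $R\to\infty$, in which $\Omega_j\to1$, excludes all of them except $\Omega_j+\Omega_l\equiv2\Omega$. For this one, $R\to0$ requires $j+l=2n$. For $R\to\infty$, Eq.~(\ref{chi}) gives $\Omega_j^2-1\simeq(j-\frac12)^2/R^2$, which requires $(j-\frac12)^2+(l-\frac12)^2=2(n-\frac12)^2$. Together these force $j=l=n$.

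The nonlinear coefficients can be found exactly owing to a few identities, which follow by differentiation. For any solution of ${\cal L}\psi=\Omega^2\psi$, let $g[\psi]=(s\psi-p\psi')/\Omega^2$. Then
\begin{equation}
g[\psi]'=p\psi,\qquad({\cal L}-4\Omega^2)(\psi g[\psi])=-4s\psi^2. \label{id1}
\end{equation}
With $g=g[\chi]$ and $Y=\chi^2+g^2/4$, one has
\begin{equation}
\begin{gathered}
\rho g=4(s-i\kappa p)\chi,\qquad\chi'=i\kappa\chi-pg/4,\\
Y'=2i\kappa\chi^2,\qquad4ps\chi^2=(p^2\chi^2+\Omega^2g^2)'.
\end{gathered}\label{id2}
\end{equation}
In particular, $\int\chi^2=\int ps\chi^2=0$. The equations ${\cal L}\zeta_0=s\rho$ and ${\cal L}\zeta_2=s\chi^2$ are solved by
\begin{equation}
\zeta_0=p\int_0^y\frac{\rho^2-{\rm const}}{4p^2}\,dy',\qquad\zeta_2=\frac{\chi g}{4}+\frac{ipY}{4\kappa}, \label{zeta}
\end{equation}
where the constant is chosen to make $\zeta_0$ periodic.

We now tune the drive to the selected mode and set
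\begin{equation}
\alpha=2\eta^2,\quad\omega=\Omega+\eta^2\Delta,\quad\Gamma=\eta^3\Gamma_0,\quad h=\eta^4h_0,\quad\gamma=\eta^4\gamma_0(\tau), \label{scale}
\end{equation}
with $\tau=\eta^2t$ and $\eta$ small. An overdot will mean $d/d\tau$. Let $\xi$ be the position of the fluxon, $v=\dot\xi$, $y=x-\xi$, and $\theta=\omega t$. An approximate solution is sought as
\begin{equation}
\phi^{\rm a}=\Phi(y)+\sum_{j=1}^4\eta^j\phi_j,\qquad\phi_1=\psi e^{-i\theta}+{\rm c.c.},\qquad\psi=\frac{a_+\chi+a_-\bar\chi}{\sqrt N}. \label{ansatz}
\end{equation}
Here $a_\pm$ and $v$ depend on $\tau$, and $\phi_j$ contains the harmonics $j,j-2,\dots,-j$ of $\theta$. Put $S=|a_+|^2+|a_-|^2$ and $Z=a_+\bar a_-$. At order $\eta^2$, the equation $(\Omega^2\partial_\theta^2+{\cal L})\phi_2=s\phi_1^2/2$ gives
\[
\phi_2=\phi_{20}-\tfrac18\big(\psi g[\psi]e^{-2i\theta}+{\rm c.c.}\big),\qquad
\phi_{20}=(S\zeta_0+Z\zeta_2+\bar Z\bar\zeta_2)/N.
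\]
At order $\eta^3$, the third harmonic is solvable by (\ref{NR}). The first harmonic is solvable if its source is orthogonal to $\chi$ and $\bar\chi$, that is, if
\begin{gather}
i\dot a_\pm+(\Delta+i\pm qv)a_\pm+\frac{\partial W}{\partial\bar a_\pm}=\frac{i\Gamma_0}{2\sqrt N}\int\chi, \label{amp}\\
W=\frac12\int\Big(s|\psi|^2\phi_{20}-\frac s8\,\psi g[\psi]\,\bar\psi^2+\frac c2|\psi|^4\Big). \nonumber
\end{gather}
We have used that $\int\chi$ is real, because $\chi(-y)=\bar\chi(y)$.

The terms of $W$ that would scatter one wave into the other vanish. By (\ref{id2}), (\ref{zeta}), and an integration by parts, the coefficient of $SZ$ in $2N^2W$ is
\[
\int(2s\rho\zeta_2+c\rho\chi^2-s^2\chi^2)=\int\Big(s^2+c\rho-\frac{\rho^2}4\Big)\chi^2=-4\Omega^2\kappa^2\int\chi^2=0.
\]
In the same way, the coefficient of $Z^2$ is
\begin{align*}
\int\Big(s\chi^2\zeta_2+\frac{c\chi^4}2-\frac{s\chi^3g}8\Big)&=\frac18\int(s\chi^3g+4c\chi^4+p^2\chi^4+\Omega^2\chi^2g^2)\\
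&=\frac18\int\Big(p\chi^3g+4\chi^3\chi'-3i\kappa\chi^4-\frac{i\Omega^2}{\kappa}Y^2\Big)'=0.
\end{align*}
What remains is $2N^2W=(T_1+T_2/2)S^2+(T_2+2T_3)|Z|^2$, with
\begin{gather*}
T_1=\int s\rho\zeta_0=\int p^2[(\zeta_0/p)']^2,\qquad T_3=\int s\bar\chi^2\zeta_2=\int s^2(\rho+2p^2),\\
T_2=\int\rho(c\rho-s^2)=\int(16\Omega^4c+4\Omega^2s^2-2s^2p^2).
\end{gather*}
The last step uses $\int(sp)'=\int(sp^3)'=0$. Thus $W=\beta S^2/2+\mu|Z|^2$, where
\begin{equation}
\mu=\frac{4\Omega^2\langle c\rangle+3\langle s^2\rangle}{2L\langle\rho\rangle^2},\qquad
\beta+\mu=\frac{T_1+\int[16\Omega^4c+s^2(8\Omega^2-p^2)]}{N^2}. \label{mu}
\end{equation}
Both quantities are positive for every $R$ and $n$, since $\int c=\int_0^{2\pi}\cos\Phi\,[2(E-\cos\Phi)]^{-1/2}d\Phi>0$ and $p^2<4\Omega^2$.

The coupling to the drive follows from the residue theorem. The function $\chi$ is meromorphic, with simple poles at $iy_0$ modulo $L$ and $2iy_0$, where $y_0=kK'$. Continuing (\ref{chi}) along ${\rm Re}\,y=L/2$, where $\rho>0$, gives $\chi(y+2iy_0)=e^{-2\sigma}\chi(y)$, with
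\begin{equation}
\sigma=\int_0^{\sqrt{2E-2}}\frac{8\Omega^2\kappa\,dp}{(4\Omega^2-p^2)\sqrt{(2E+2-p^2)(2E-2-p^2)}}>0. \label{sigma}
\end{equation}
Near $iy_0$, one has $\chi(y)\chi(-y)=\rho\simeq4/(y-iy_0)^2$. The residues at $\pm iy_0$ therefore have the product $-4$ and the ratio $e^{-2\sigma}$. Integration around a period rectangle yields $|\int\chi|=2\pi/\sinh\sigma$. The sign of $\int\chi$ may be absorbed into $a_\pm$.

At order $\eta^4$, the harmonics $2$ and $4$ are solvable by (\ref{NR}). The zeroth harmonic contains $-\dot vp$, so its orthogonality to $p$ fixes $\dot v$. The result is read off by inserting (\ref{ansatz}) into (\ref{mom}) and averaging over $\theta$. The mean momentum is $\eta^2P$ to leading order, with $P=Mv+q(|a_+|^2-|a_-|^2)$. Introduce
\begin{equation}
C=\mu+\frac{2q^2}{M},\qquad\lambda=\frac{\beta+\mu+q^2/M}{C},\qquad F=\frac{\pi\Gamma_0\sqrt{C/N}}{\sinh\sigma}, \label{C}
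\end{equation}
which are all positive, and let $b_\pm=\sqrt C\,a_\pm$ and $J_\pm=|b_\pm|^2$. The closed system is
\begin{equation}
\begin{aligned}
\dot b_\pm&=F-b_\pm+i\,[\Delta\pm qP/M+\lambda(J_++J_-)-J_\pm]\,b_\pm,\\
\dot P&=-2P+2\pi\gamma_0+\hat p\,h_0\sin(\xi/R),\\
\dot\xi&=v=P/M+q(J_--J_+)/(MC),
\end{aligned}\label{ODE}
\end{equation}
where $\hat p=\int p\cos(y/R)=2\pi\,{\rm sech}(\pi K'/K)$. At $P=0$, the first line has the form known for counterpropagating light in a Kerr ring resonator. The symmetry breaking in that model, and the number $8/(3\sqrt3)$ which appears below, are known from optics \cite{KM,Woodley}. Here the recoil of the fluxon contributes to the nonlinearity and turns the asymmetry into motion.

With these choices, $\phi^{\rm a}$ satisfies (\ref{sG}) up to a smooth remainder $O(\eta^5)$. This alone says nothing about long times, because infinitely many other modes are modulated at order $\eta$ and damped only at order $\eta^2$. Let $U=(\phi^{\rm a},\phi^{\rm a}_t)$, with time derivatives evaluated by (\ref{ODE}), and let $\|\cdot\|$ be the norm of $H^{1/2}\times H^{-1/2}$ on the ring. The statement we need is the following.

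{\em Assume (\ref{NR}). Fix $\Delta$, $\Gamma_0$, $h_0$, a smooth periodic $\gamma_0$, and a bounded set of initial values of $b_\pm$ and $P$. For all small enough $\eta$, every solution of (\ref{sG}) that starts within $\eta^3$ of $U$ stays within $O(\eta^3)$ of $U$ for all $t>0$, with parameters $b_\pm,P,\xi$ that obey (\ref{ODE}) up to errors $O(\eta)$. The bounds are uniform in time.}

The proof combines modulation of the parameters \cite{Weinstein} with a linear normal form. It suffices to treat smooth solutions, since (\ref{sG}) is globally well posed in this norm. Write $(\phi,\phi_t)=U+w$, with $w=(r,r_1)$ a function of $y$. Let $Q_j$ be the six real parameters contained in $\xi$, $\eta^2v$, and $\eta a_\pm$. Let $\varepsilon_j$ be the difference between $dQ_j/dt$ and the value prescribed by (\ref{ODE}). As long as $a_\pm$ and $v$ are bounded,
\begin{equation}
w_t=({\cal A}-\eta^2)w+\varepsilon_\xi w_y-\sum_j\varepsilon_j\frac{\partial U}{\partial Q_j}+O(\eta^5+\|w\|^2), \label{w}
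\end{equation}
where we used $H^{1/2}\subset L^4$. Up to a bounded operator of order $\eta^3$, one has ${\cal A}={\cal A}_0+\eta{\cal A}_1+\eta^2{\cal A}_2$, with
\begin{gather*}
{\cal A}_0w=(r_1,-{\cal L}r),\qquad{\cal A}_1w=(0,s\phi_1r),\\
{\cal A}_2w=(r,-r_1)+vw_y+\big(0,(s\phi_2+c\phi_1^2/2)r\big).
\end{gather*}
All three operators are Hamiltonian for the symplectic form $\int(r\tilde r_1-r_1\tilde r)$.

Split the complexified space as ${\cal H}_c\oplus{\cal H}_+\oplus{\cal H}_-$. In the six-dimensional space ${\cal H}_c$, both components are combinations of $p$, $\chi$, and $\bar\chi$. Up to $O(\eta)$, the vectors $\partial U/\partial Q_j$ form a uniformly nondegenerate basis of it. The spaces ${\cal H}_\pm$ are spanned by $(e_j,\mp i\Omega_je_j)/\sqrt{2\Omega_j}$, where $e_j$ runs over the remaining real orthonormal eigenfunctions of ${\cal L}$. Declaring these vectors orthonormal gives an equivalent norm, which we use from now on. On each of ${\cal H}_\pm$, the symplectic form is an imaginary multiple of the scalar product. Hence a real Hamiltonian operator that preserves the splitting is skew-Hermitian there.

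We next remove the blocks of ${\cal A}$ that connect different subspaces. Multiplication by a bounded function $f$ gives matrix elements of modulus $|f_{jl}|/(2\sqrt{\Omega_j\Omega_l})$. They are square summable, because $\sum\Omega_j^{-2}<\infty$. Since $[\partial_y,{\cal L}]=c'$, the elements of $\partial_y$ between ${\cal H}_+$ and ${\cal H}_-$ have modulus $|(c')_{jl}|/[2(\Omega_j+\Omega_l)\sqrt{\Omega_j\Omega_l}]$, and are square summable too. The operator $(r,-r_1)$ exchanges ${\cal H}_+$ and ${\cal H}_-$ and is diagonal in $j$. The blocks involving ${\cal H}_c$ are bounded and of finite rank.

Put $w={\cal T}z$, with ${\cal T}=e^{\eta{\cal X}_1}e^{\eta^2{\cal X}_2}$. The unwanted blocks disappear at orders $\eta$ and $\eta^2$ if
\[
\Omega\,\partial_\theta{\cal X}_i-[{\cal A}_0,{\cal X}_i]={\cal Y}_i,\qquad i=1,2.
\]
Here ${\cal Y}_1$ is the off-diagonal part of ${\cal A}_1$, and ${\cal Y}_2$ is that of ${\cal A}_2+[{\cal A}_1-{\cal Y}_1/2,{\cal X}_1]$. They contain harmonics of $\theta$ up to the second. We solve element by element. The divisors are $\Omega_j+\Omega_l-m\Omega$ with $|m|\le2$, and $\Omega_j-m\Omega$ with $|m|\le3$, where $j,l\ne n$. The Jordan block of the zero mode also produces squares of the latter. By (\ref{NR}), these divisors exceed in modulus a fixed multiple of $\Omega_j+\Omega_l$ and of $\Omega_j$, respectively.

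It follows that ${\cal X}_i$ is a Hilbert--Schmidt operator, and that its products with ${\cal A}_0$ and $\partial_y$, in either order, are bounded. It is real and Hamiltonian, because ${\cal Y}_i$ is and the off-diagonal solution is unique. The dependence of ${\cal T}$ on $a_\pm$ and $v$, and the difference $\omega-\Omega$, contribute $O(\eta^3+|\varepsilon|)$ to ${\cal T}_t$. Thus (\ref{w}) becomes
\begin{equation}
z_t=({\cal B}-\eta^2)z+\varepsilon_\xi z_y-\sum_j\varepsilon_j{\cal T}^{-1}\frac{\partial U}{\partial Q_j}+O\big(\eta^5+(\eta^3+|\varepsilon|)\|z\|+\|z\|^2\big), \label{z}
\end{equation}
where ${\cal B}$ preserves the splitting and is skew-Hermitian on ${\cal H}_\pm$.

We fix the $Q_j$ by requiring that $z$ have no component in ${\cal H}_c$. This is possible by the implicit function theorem, in view of the basis property above. Projecting (\ref{z}) on ${\cal H}_c$ gives $|\varepsilon|=O(\eta^5+\eta^3\|z\|+\|z\|^2)$. The operator $\partial_y$ is skew-Hermitian up to its bounded off-diagonal blocks. The scalar product of (\ref{z}) with $z$ therefore gives
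\begin{equation}
\frac{d\|z\|}{dt}\le-\eta^2\|z\|+C_1\big(\eta^5+\eta^3\|z\|+\|z\|^2\big).
\end{equation}
For a fixed $C_2>2C_1$ that also bounds the initial data, and for small $\eta$, the inequality $\|z\|\le C_2\eta^3$ cannot be violated. Then $\varepsilon=O(\eta^5)$, which is an error of at most $O(\eta)$ in (\ref{ODE}). Finally, $d|b_\pm|/d\tau\le F-|b_\pm|+O(\eta)$, and $\dot P+2P$ is bounded. So $a_\pm$ and $v$ never leave a bounded set chosen in advance, and the proof is complete.

An asymptotically stable fixed point or periodic solution of (\ref{ODE}) with negative exponents traps nearby trajectories in spite of small bounded errors. Each such solution therefore describes, for all times, an open set of solutions of (\ref{sG}). This is what we mean below by stable motion.

Consider first the uniform, unbiased ring, $h=\gamma=0$. In a steady state $P=0$. With $D=\Delta+\lambda(J_++J_-)$ and $d_\pm=D-J_\pm$, one finds $b_\pm=F/(1-id_\pm)$. Both $d_+$ and $d_-$ are thus roots of
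\begin{equation}
D={\cal D}(d)\equiv d+\frac{F^2}{1+d^2},\qquad\mbox{and}\qquad v=\frac{q\,(d_+-d_-)}{MC}. \label{steady}
\end{equation}
Conversely, any two roots give a steady state at $\Delta=D-\lambda(J_++J_-)$. Motion requires distinct roots. They exist for some $D$ exactly when ${\cal D}$ is not monotonic, that is, when $F^2>8/(3\sqrt3)$. In the original units, this reads $\Gamma>\Gamma_c$, where
\begin{equation}
\Gamma_c=\frac{\sinh\sigma}{\pi}\left[\frac{2\Omega L\langle\rho\rangle}{3\sqrt3\,(\mu+2q^2/M)}\right]^{1/2}\alpha^{3/2}. \label{thr}
\end{equation}

To test stability, multiply the steady amplitudes by $1+\ell_\pm+i\varphi_\pm$ and linearize. Eliminating $\varphi_\pm$ gives
\begin{equation}
(\partial_\tau+1)^2\ell_\pm=-d_\pm\big[(d_\pm-2J_\pm)\ell_\pm+2\lambda(J_+\ell_++J_-\ell_-)\pm qP/M\big]. \label{lin}
\end{equation}
The perturbation of $P$ decays as $e^{-2\tau}$. The other four exponents are $-1\pm\sqrt{1-\Lambda}$, where $\Lambda$ is an eigenvalue of the matrix
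\[
(1+d_i^2)\,{\cal D}'(d_i)\,\delta_{ij}+2\lambda d_iJ_j,\qquad i,j=\pm.
\]
If $d_\pm\ge0$, the last term may be replaced by $2\lambda\sqrt{d_iJ_id_jJ_j}$ without changing the trace or the determinant. It is then nonnegative definite, as $\lambda>0$. Hence the state is stable whenever $d_\pm\ge0$ and ${\cal D}'(d_\pm)>0$. Such a pair of distinct roots exists for every $\Gamma>\Gamma_c$. Indeed, both extrema of ${\cal D}$ lie at $d>0$, and one may take the two outer roots for $D$ slightly below the local maximum. Stability persists under small changes of $\Delta$ and under a small bounded force in the equation for $P$. We have proved the following.

{\em Assume (\ref{NR}) and fix any ratio $\Gamma/\Gamma_c>1$. There is an open interval of $\Delta$ in which, for all small enough $\alpha$, the fluxon in the uniform unbiased ring moves stably in either direction, with the mean velocity}
\begin{equation}
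|u|=\frac{\alpha q\,|d_+-d_-|}{2MC}+O(\alpha^{3/2}). \label{u}
\end{equation}
{\em Progressive motion persists for $|h|,|\gamma|\le c_0\alpha^2$, with $c_0>0$ independent of $\alpha$.}

The threshold (\ref{thr}) is exact for steady states of (\ref{ODE}). For arbitrary time dependence there is a bound close to it. Let $h=\gamma=0$, $b=b_+-b_-$, and $B=b_++b_-$. After a transient, $P=O(\eta)$ and $|b_\pm|\le F+O(\eta)$. Then (\ref{ODE}) gives
\[
\tfrac12\partial_\tau|b|^2=-|b|^2+\tfrac12{\rm Re}(B\bar b)\,{\rm Im}(B\bar b)+O(\eta)|b|\le-(1-F^2)|b|^2+O(\eta)|b|.
\]
For $F<1$, this forces $b$, and hence $v$, down to $O(\eta)$. Thus, for $\Gamma\le0.8\,\Gamma_c$ and any $\Delta$, none of the solutions considered here drifts with a velocity of order $\alpha$.

We now turn to the constant-voltage steps. For $F^2>2$, there is a simple moving state,
\begin{equation}
d_-=0,\quad d_+=d>1,\quad d+\frac1d=F^2,\quad\Delta=F^2-\lambda\Big(d+\frac2d\Big),\quad v_0=\frac{qd}{MC}. \label{state}
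\end{equation}
It has $J_+=1/d$, and it is stable because ${\cal D}'(0)=1$ and $(1+d^2){\cal D}'(d)=d^2-1$. A small force $e^{i\nu\tau}$ added to the equation for $P$ changes the velocity by $m(\nu)e^{i\nu\tau}$. In this response $\ell_-=0$, and (\ref{lin}) gives
\begin{equation}
m(\nu)=\frac{1+2\vartheta/\Xi}{M(2+i\nu)},\qquad\Xi=(1+i\nu)^2+d^2+2\lambda-2,\qquad\vartheta=\frac{q^2}{MC}<\frac12.
\end{equation}
Clearly $m(0)>0$. Moreover, for every $\nu>0$,
\begin{equation}
{\rm Im}\,m(\nu)=-\frac{\nu\,[({\rm Re}\,\Xi+\vartheta)^2+4\nu^2+\vartheta(8-\vartheta)]}{M(4+\nu^2)|\Xi|^2}<0. \label{Im}
\end{equation}

Switch on the field and a signal with $\omega_1=\eta^2\nu$. The force in (\ref{ODE}) is $G_0+G_1\sin\nu\tau+H\sin(\xi/R)$, where $G_0=2\pi\gamma_{\rm dc}/\eta^4$, $G_1=2\pi\Gamma_1/\eta^4$, and $H=\hat ph_0$. Let $G_1$ and $H$ be nonzero multiples of a small number $\epsilon$, and let $G_0$ and $R\nu-v_0$ be $O(\epsilon^2)$. Put $\xi/R=\nu\tau+\delta$. The phase $\delta$ is slow, while the other variables relax exponentially. There is thus an attracting integral manifold, on which the equation for $\delta$ may be averaged. A simple zero of the averaged equation with negative slope gives an exponentially stable periodic solution \cite{Hale}.

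At first order, the force has the complex amplitude $G=G_1+He^{i\delta}$, and it displaces the fluxon by $-{\rm Re}[m(\nu)Ge^{i\nu\tau}]/\nu$. At second order, this displacement gives the term $H\sin(\xi/R)$ a nonzero mean. There is also a quadratic response of the mean velocity to the first-order force. By invariance under time shifts, it equals $A|G|^2$ with a real constant $A$. The averaged equation is therefore
\begin{equation}
R\dot\delta=v_0-R\nu+m(0)\Big\{G_0-\frac{H}{2R\nu}{\rm Re}\big[m(\nu)(G_1e^{-i\delta}+H)\big]\Big\}+A|G|^2+O(\epsilon^3). \label{Adler}
\end{equation}
The last quadratic term depends on $\delta$ only through $\cos\delta$. It cannot cancel the term with $\sin\delta$, whose coefficient is nonzero by (\ref{Im}). Choose $\nu=v_0/R+O(\epsilon^2)$ so that the $\delta$-independent terms cancel at $G_0=0$. To leading order in $\epsilon$, a stable zero then exists at least for
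\begin{equation}
|G_0|<\frac{|G_1H\,{\rm Im}\,m(\nu)|}{2R\nu}. \label{step}
\end{equation}
The solutions of (\ref{sG}) trapped near it have $\xi-R\omega_1t$ bounded for all $t>0$, so their mean velocity has no error term. The ratio of $\Gamma_1$ to the threshold (\ref{old}) tends to $\pi G_1H/(128\,\hat pR^2\nu^3)=O(\epsilon^2)$ as $\alpha\to0$. This proves the last result.

{\em Assume (\ref{NR}) and tune the drive to the state (\ref{state}). For every small enough $\epsilon$, and then for all small enough $\alpha$, Eq.~(\ref{sG}) has stable locked motion with $u=R\omega_1$ exactly, in an interval of $\gamma_{\rm dc}$ containing zero. The signal amplitude that produces this zero-crossing step is an arbitrarily small fraction of (\ref{old}).}

The reason is that the drive $\Gamma$ compensates the losses, so the signal only has to fix the phase.

For comparison with earlier work, we evaluate (\ref{thr}) in a long ring. Up to exponentially small terms, $\Omega^2=1+\kappa^2$, $\kappa L-2\arctan\kappa=(2n-1)\pi$, $\sigma=\pi\kappa/2$, and $M=8$. The averages are $\langle c\rangle=1-4/L$, $\langle s^2\rangle=8/(3L)$, and $\langle\rho\rangle=4\Omega^2-8/L$. For $n=1$, the ratio $\Gamma_c/\alpha^{3/2}$ tends to $4\pi/3^{3/4}\approx5.5$ as $L\to\infty$. For $n=1$ and $L=10$, one finds $\Omega\approx1.07$ and $\Gamma_c\approx3.1\,\alpha^{3/2}$, which is $0.10$ at $\alpha=0.1$. The simulations of Ref.~\cite{GMU}, at this length and damping and at $\omega=1.05$, show the onset of motion at an amplitude of about $0.1$. This is a consistency check only, since we have not estimated how small $\alpha$ must be for the proof to apply. There is no conflict with the absence of zero crossings at $h=0$ in Ref.~\cite{UM}, where the drive was well below the plasma frequency.

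The results have definite limits. They concern weak damping and small plasma waves, and the velocities are of order $\alpha$. The propelling drive lies above the plasma frequency, and a quantized voltage requires the second, low-frequency signal. Nonstationary drift for $0.8\,\Gamma_c<\Gamma\le\Gamma_c$ is not excluded. The fast and chaotic regimes found numerically in Ref.~\cite{GMU} are not covered.

In conclusion, we have proved that a single sinusoidal drive sustains stable progressive motion of a sine-Gordon soliton in a uniform lossy ring, and have found its threshold and velocity in closed form. The threshold scales as $\alpha^{3/2}$ and does not diverge as the magnetic field is removed. The same drive lets a weak field and a weak low-frequency signal produce zero-crossing steps far below the threshold of the modulation mechanism. This may be useful for fluxon-based voltage standards.

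\end{document}
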